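\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-no-number}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition-no-number}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathcal{X}}

\title{On root-closed submonoids, actions on the line, property (D) and non-left-orderable surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every proper root-closed, conjugacy-closed submonoid of a finitely generated group either dies in a nontrivial torsion-free quotient, or moves every point weakly upward in some action on the line without global fixed points. Consequently, (1) a nontrivial finitely generated group with an isolated directed partial order has a left orderable quotient; (2) the algebraic part of Nie's property (D) is equivalent to the absence of certain actions of the knot group; (3) Nie's fixed point method succeeds on every irreducible Dehn surgery with non-left-orderable fundamental group, and its algebraic step, with one extra generator, detects the non-left-orderability of every nontrivial finitely generated group. We also characterize translation numbers among homogeneous quasimorphisms.
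\end{abstract}

\section{Introduction}\label{introduction}

A group is left orderable if it is nontrivial and carries a total order preserved by left multiplication. In this paper an \emph{action} of a group is a homomorphism $\rho$ to $\mathrm{Homeo}_+(\R)$, and homeomorphisms are compared pointwise. A countable group is left orderable exactly when it has a faithful action without global fixed points. The L-space conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that, among irreducible rational homology $3$-spheres, the L-spaces are those whose fundamental groups are not left orderable.

There are two common ways to rule out left orders by computing in the group. The first is a case analysis on the signs of finitely many elements. It always succeeds in principle, but it is hard to carry out on an infinite family. The second is the fixed point method, used for example in \cite{Tran}. One shows that some element $k$ has no fixed point, so that one may assume $\rho(k)\ge \id$, and then multiplies and conjugates this inequality until a contradiction appears.

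Nie \cite{Nie1} put the second step in algebraic form. A submonoid $P$ of a group $G$ is \emph{root-closed} if $g^n\in P$ with $n\ge 1$ implies $g\in P$. We call a root-closed, conjugacy-closed submonoid a \emph{cone}, and write $T(S)$ for the smallest cone containing a subset $S$. For any action $\rho$, the set $\{g\mid \rho(g)\ge\id\}$ is a cone. So a computation showing $T(S)=G$ excludes, with no case analysis, all nontrivial actions in which $\rho(s)\ge \id$ for every $s\in S$. This led Nie to the following notion.

\begin{definition-no-number}
Let $K$ be a nontrivial knot in $S^3$, with meridian $\mu$, longitude $\lambda$ and genus $g(K)$. Then $K$ has property (D) if
\begin{enumerate}[label=(\alph*)]
\item in every action of the knot group, each point fixed by both $\mu$ and $\lambda$ is a global fixed point, and
\item $\mu\in T(\mu^{2g(K)-1}\lambda,\mu^{-1})$.
\end{enumerate}
\end{definition-no-number}

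Property (D) implies that no surgery of slope at least $2g(K)-1$ has left orderable fundamental group. Nie established it for closures of $1$-bridge braids and their L-space satellites with $1$-bridge braid patterns \cite{Nie1}, and then for $(1,1)$ L-space knots \cite{Nie2}. Clay, Lu and Staruch \cite{CLS} discuss it as a possible characterization of L-space knots, and verify a variant of part (b) for many knots from their diagrams.

These works use $T(S)=G$ as a sufficient condition. It looks much stronger than the absence of actions. A case analysis uses hypotheses such as ``$g$ moves this point up'', and they cannot be added to a cone, because the same $g$ may move other points down. Our main theorem says that nothing is lost, apart from one obvious obstruction.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group and $S$ a subset of $G$. Then $T(S)\neq G$ if and only if at least one of the following holds.
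\begin{enumerate}[label=(\alph*)]
\item Some homomorphism from $G$ onto a nontrivial torsion-free group sends every element of $S$ to $1$.
\item Some action $\rho$ of $G$ without global fixed points satisfies $\rho(s)\ge \id$ for all $s\in S$.
\end{enumerate}
\end{theorem}

Recall \cite{Fu} that a bi-invariant partial order is \emph{isolated} if its positive cone is root-closed, and \emph{directed} if its positive cone generates the group. Taking $S$ to be the positive cone gives the following.

\begin{corollary}\label{isolated-corollary}
A nontrivial finitely generated group with an isolated directed partial order acts on the line without global fixed points, in such a way that $g\ge 1$ implies $\rho(g)\ge\id$. In particular it has a left orderable quotient. A finitely generated simple group with a nontrivial isolated partial order is left orderable.
\end{corollary}

For abelian groups it is classical that an isolated order extends to a total order; see \cite{Fu}, and \cite{CM} for the relation with right orders. In general the passage to a quotient cannot be avoided. Indeed, for any torsion-free group $H$, the set $\{(h,n)\mid n>0\}\cup\{(1,0)\}$ defines an isolated directed order on $H\times\Z$.

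Section \ref{surgery-section} contains three applications. The first identifies part (b) of property (D) with a dynamical statement.

\begin{theorem}\label{main-knot}
Let $K$ be a knot in $S^3$ and let $p,q$ be integers. Then $\mu\in T(\mu^p\lambda^q,\mu^{-1})$ if and only if every action $\rho$ of the knot group with
$$\rho(\mu^p\lambda^q)\le \id\le \rho(\mu)$$
is trivial.
\end{theorem}

The second says that the two steps of the fixed point method are necessary as well as sufficient.

\begin{theorem}\label{main-surgery}
Let $M$ be an irreducible manifold obtained by Dehn surgery on a knot in $S^3$, and let $\mu\in\pi_1(M)$ be the class of the meridian of the knot. Then $\pi_1(M)$ is not left orderable if and only if
\begin{enumerate}[label=(\alph*)]
\item in every action of $\pi_1(M)$, each fixed point of $\mu$ is a global fixed point, and
\item $\mu^{-1}\in T(\mu)$ in $\pi_1(M)$.
\end{enumerate}
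\end{theorem}

The third removes the first step, for arbitrary groups, at the cost of one generator.

\begin{theorem}\label{main-criterion}
Let $G$ be generated by a finite set $X$, and let $g\in G$. In the free product $G\ast\langle t\rangle$ put
$$S_g=\{t,\ (tgt^{-1}g)^2t^{-2}\}\cup\{t^2x^{\pm1}\mid x\in X\}.$$
Then $g$ is trivial in every action of $G$ if and only if $t^{-1}\in T(S_g)$. Hence a nontrivial $G$ fails to be left orderable if and only if $t^{-1}\in T(S_g)$ for some $g\ne1$.
\end{theorem}

We do not prove that all L-space knots have property (D). Theorem \ref{main-knot} shows that this is entirely a question about actions on the line, so that any dynamical or topological argument excluding the actions also yields the algebraic statement.

Ben Simon and Hartnick \cite{BH} related quasimorphisms to quasi-total orders, and gave an order-theoretic characterization of those which come from the circle. In Section \ref{quasimorphism-section} we obtain a criterion involving only the sign of the quasimorphism.

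\begin{theorem}\label{main-quasimorphism}
Let $\tau$ be a nonzero homogeneous quasimorphism on a finitely generated group. The set $\{g\mid\tau(g)>0\}$ is closed under multiplication if and only if $\tau$ is a positive multiple of the translation number of an action commuting with $s\mapsto s+1$.
\end{theorem}

After the reduction in Section \ref{cone-section}, the proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item We find a limit of translates of the cone which is a half-space up to a bounded error (Section \ref{flat-section}). Either the cone contains elements which behave like steep staircases, and these let us store many sign choices in a single word; or a certain height function is nearly homogeneous, and a theorem of Polymath \cite{Pol} bounds it on commutators.
\item We try to magnify the group by conjugation until the error is negligible (Section \ref{magnify-section}). If this is impossible, the cone lies in a quasi-total cone.
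\item For a quasi-total cone, a random walk produces contracting sequences of bounded height, from which we read off a total preorder (Section \ref{quasi-total-section}). The martingale argument is Furstenberg's \cite{Fur}, the use of recurrence is in the spirit of \cite{DKNP}, and the use of limits of group elements follows the theory of enveloping semigroups \cite{HS}.
\end{enumerate}

Theorem \ref{main} produces one action. We do not know whether the actions determine the interior of the cone.

\begin{question}
Let $P$ be a cone generating a finitely generated group $G$. Suppose that $\rho(g)(s)>s$ for all $s\in\R$, whenever $\rho$ has no global fixed point and $\rho(p)\ge\id$ for all $p\in P$. Is $g\in P$?
\end{question}

\section{Cones, order units and convex sets}\label{cone-section}

This section fixes the notation and reduces Theorem \ref{main} to a statement about preorders. From now on $G$ is finitely generated.

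Given a cone $P$, write $x\le y$ if $x^{-1}y\in P$. This preorder is invariant under left and right multiplication, so inequalities may be multiplied. Membership of a product in $P$ is unchanged by cyclic permutation of its factors.

\begin{definition}
An \emph{order unit} for $P$ is an element $u\in P$ with $u^{-1}\notin P$, such that every $g\in G$ satisfies $g\le u^n$ for some $n$. The \emph{height} of $x\in G$ is then
$$m(x)=\max\{n\in\Z\mid u^n\le x\}.$$
A \emph{compatible preorder} is a left-invariant total preorder $\sqsubseteq$ on $G$ with $1\sqsubseteq p$ for all $p\in P$ and $u\not\sqsubseteq 1$.
\end{definition}

As $P$ is root-closed, $u^i\le u^j$ holds only for $i\le j$, so the height is a well-defined integer. We have $x\in P$ if and only if $m(x)\ge0$, and
$$m(xy)\ge m(x)+m(y),\qquad m(u^ixu^j)=m(x)+i+j.$$

Sections \ref{flat-section}--\ref{quasi-total-section} are devoted to the following theorem.

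\begin{theorem}\label{preorder-theorem}
Every cone with an order unit has a compatible preorder.
\end{theorem}

We use the usual dynamical realization in this form.

\begin{lemma}\label{realization}
Let $\sqsubseteq$ be a left-invariant total preorder on a countable group, with more than one equivalence class. There are an action $\rho$ and a point $o$, whose orbit is unbounded in both directions, such that $\rho(g)o\le\rho(h)o$ if and only if $g\sqsubseteq h$. Moreover $\rho(p)\ge\id$ whenever $g\sqsubseteq pg$ for all $g$.
\end{lemma}
\begin{proof}
The group acts transitively on the ordered set $\Omega$ of equivalence classes, so $\Omega$ has no extreme element. The lexicographic product $\Omega\times\mathbf{Q}$ is order isomorphic to $\mathbf{Q}$. Act on the first coordinate, pass to the Dedekind completion, and take $o=([1],0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{preorder-theorem}]
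In case (a) the kernel, and in case (b) the set $\{g\mid\rho(g)\ge\id\}$, is a proper cone containing $S$.

Conversely, suppose $P=T(S)\ne G$. Let $H$ consist of those $g$ for which $p^{-1}\le g\le p$ for some $p\in P$. It is a normal subgroup containing $P$. If $g^n\le p$ with $p\in P$ and $n\ge 1$, then
$$(pg^{-1})^n\ge pg^{-n}\ge1,$$
so $g\le p$. The same applies to $g^{-1}$, so $G/H$ is torsion-free. If $H\neq G$, we have (a).

If $H=G$, there is $u\in P$ which bounds from above the elements of a finite symmetric generating set. Then every $g$ lies between $u^{-n}$ and $u^n$ for some $n$. Since $P\ne G$, this forces $u^{-1}\notin P$, so $u$ is an order unit. Take a compatible preorder. For $p\in P$ we have $g\sqsubseteq g(g^{-1}pg)=pg$, so Lemma \ref{realization} gives (b).
\end{proof}

Root-closedness will mostly be used through the following notion.

\begin{definition}
A subset $A\subset G$ is \emph{convex} if $a\in A$ whenever there are $g_1,\dots,g_n$, with $n\ge1$, such that $g_1\cdots g_n\le1$ and $ag_i\in A$ for all $i$.
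\end{definition}

\begin{lemma}\label{convex-lemma}
Every translate $zP=Pz$ is convex. If $A$ is convex, then
\begin{enumerate}[label=(\alph*)]
\item $a\in A$ and $a\le b$ imply $b\in A$;
\item if $1\notin A$, no nonempty product of elements of $A$ is $\le1$;
\item if $ab\in A$ and $ay^nb\in A$ for some $n\ge1$, then $ayb\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z^{-1}ag_i\in P$ for all $i$, then $z^{-1}a\ge g_i^{-1}$. So $(z^{-1}a)^n\ge (g_1\cdots g_n)^{-1}\ge1$, and $z^{-1}a\in P$.

Part (a) is the case $n=1$ of the definition, and (b) is the case $a=1$. For (c), apply the definition to $ayb$, with $n-1$ copies of $b^{-1}y^{-1}b$ and one copy of $b^{-1}y^{n-1}b$.
\end{proof}

\section{Flat convex sets exist}\label{flat-section}

Throughout this section and the next, $P$ is a cone with an order unit $u$, and $\mathcal U$ is a nonprincipal ultrafilter on the positive integers. ``Almost all'' refers to $\mathcal U$.

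\begin{definition}
A convex set $A$ is \emph{flat} if $1\notin A$ and there is an integer $e\ge0$ such that, for every $g\in G$,
$$g\in A\quad\text{or}\quad u^eg^{-1}u^e\in A.$$
\end{definition}

\begin{theorem}\label{flat-theorem}
There is a flat convex set.
\end{theorem}

It is enough to find an integer $c\ge 0$ with the following property.
\begin{enumerate}[label=(F)]
\item For all $g_1,\dots,g_k\in G$ there are $z\notin P$ and signs $\varepsilon_i$ such that $u^cg_i^{\varepsilon_i}u^cz\in P$ for every $i$.
\end{enumerate}
Indeed, enumerate $G$, let $z_k$ be given by (F) for the first $k$ elements, and set
$$A=\{a\in G\mid az_k\in P\text{ for almost all }k\}.$$
Each instance of convexity involves finitely many elements, so $A$ is convex by Lemma \ref{convex-lemma}. It does not contain $1$, and it contains $u^chu^c$ or $u^ch^{-1}u^c$ for every $h$. Taking $h=u^{-c}gu^{-c}$ shows that $A$ is flat with $e=2c$.

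Call $\delta\in G$ \emph{normalized} if $m(\delta)=0$. Call $P$ \emph{steep} if there is $c_0\ge0$ such that, for every $L\ge c_0$, some normalized $\delta$ satisfies
\begin{equation}\label{steep}
\delta u^s\delta\ge u^{s+3}\qquad\text{for all integers } s \text{ with } c_0\le s\le L.
\end{equation}

\begin{lemma}\label{steep-lemma}
If $P$ is steep, then (F) holds with $c=c_0+1$.
\end{lemma}
\begin{proof}
Choose $L\ge(2k+1)c$ with $g_i^{\pm1}\ge u^{-L}$ for all $i$. Take $\delta$ as in (\ref{steep}), and put $x=\delta u^{-1}$. Then $x\notin P$, and for $c\le r\le L+1$ we have
$$xu^rx=\delta u^{r-1}\delta u^{-1}\ge u^{r+1}.$$
Cyclically permuting $xu^rxu^{-r-1}\in P$, we get $xu^{-r-1}x\ge u^{-r}$ in the same range. Consequently
$$xu^{-j}x\ge u^{-\max(j-1,c)}\qquad\text{for all }j\le L.$$
Put $R=x^L$. No positive power of $R$ lies in $P$, and iterating the last inequality gives
\begin{equation}\label{repair}
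RyR\ge u^{-c}\qquad\text{whenever }y\ge u^{-L}.
\end{equation}
In particular $R^2\ge u^{-c}$. If $0\le j\le k$ and $y_1,\dots,y_j\ge u^{-L}$, then by (\ref{repair})
\begin{align}\label{repair-many}
\begin{split}
R^4y_1R^4\cdots y_jR^4&=R\,\big(R^2(Ry_1R)R^2\cdots(Ry_jR)R^2\big)\,R\\
&\ge Ru^{-(2j+1)c}R\\
&\ge u^{-c}.
\end{split}
\end{align}

Now consider $z=R^4y_1R^4\cdots y_kR^4$. When all $y_i=1$, we have $z\notin P$. If $ab\notin P$, then $agb$ and $ag^{-1}b$ cannot both lie in $P$, by the convexity of $P$ applied to $ba$. So we may replace $y_1,\dots,y_k$ one after another by elements $y_i\in\{g_i,g_i^{-1}\}$ while keeping $z\notin P$.

Apply (\ref{repair-many}) to the parts of $z$ on either side of $y_i$. This gives $z\ge u^{-c}y_iu^{-c}$, that is, $u^cy_i^{-1}u^cz\in P$.
\end{proof}

\begin{lemma}\label{not-steep-lemma}
If $P$ is not steep, there is an integer $C\ge0$ with $m(x^2)\le2m(x)+C$ for all $x\in G$.
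\end{lemma}
\begin{proof}
By hypothesis, for each $c_0\ge0$ there is $L(c_0)$ such that every normalized $\delta$ satisfies $m(\delta u^s\delta)\le s+2$ for some $s\in[c_0,L(c_0)]$. Put $N=L(0)+2$ and $L=L(N+3)$. Since $\delta^2\le\delta u^s\delta$ for $s\ge0$, we have
\begin{equation}\label{square}
0\le m(\delta^2)\le N\qquad\text{for all normalized }\delta.
\end{equation}

Say that $\delta$ \emph{jumps} from $a$ to $b$ if $\delta u^a\delta\ge u^b$. It then also jumps from any $a'\ge a$ to any $b'\le b$. We claim that if a normalized $\delta$ jumps from $a$ to $b$, and $b-a\ge2L+4$, then some normalized element jumps from $a-1$ to $b+1$.

Choose $s\in[N+3,L]$ with $m(\delta u^s\delta)=s+t$ and $0\le t\le2$. The element $\delta_1=\delta u^s\delta u^{-s-t}$ is normalized. Dropping either factor $\delta\ge1$ gives
$$\delta_1\ge\delta u^{-t}\qquad\text{and}\qquad\delta_1\ge u^s\delta u^{-s-t}.$$
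Using these in both orders, we obtain
\begin{align*}
\delta_1u^{a-s+t}\delta_1&\ge\delta u^a\delta u^{-s-t}\ge u^{b-s-t},\\
\delta_1u^{a+s+t}\delta_1&\ge u^s\delta u^a\delta u^{-t}\ge u^{b+s-t}.
\end{align*}
Since $b-s-t\ge a+s+t$, these combine to $\delta_1^2u^{a-s+t}\delta_1^2\ge u^{b+s-t}$. Let $l=m(\delta_1^2)\le N$. The normalized element $\delta_1^2u^{-l}$ jumps from $a-(s-t-l)$ to $b+(s-t-l)$. As $s-t-l\ge1$, the claim follows.

Repeating the claim would give a normalized element which jumps from $0$ to $N+1$, contrary to (\ref{square}). Hence, with $C=2L+3$, we have $m(\delta u^a\delta)\le a+C$ for all normalized $\delta$ and all $a\in\Z$. Given $x$, take $a=m(x)$ and $\delta=xu^{-a}$. Then $\delta u^a\delta=x^2u^{-a}$, so $m(x^2)\le2a+C$.
\end{proof}

We quote the following result, in which $\ell$ need be neither symmetric nor nonnegative.

\begin{theorem-no-number}[{\cite[Proposition 2.1]{Pol}}]
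Let $\ell:G\to\R$ satisfy $\ell(xy)\le\ell(x)+\ell(y)$ and $\ell(x^2)\ge2\ell(x)-C$ for all $x,y\in G$. Then $\ell(xyx^{-1}y^{-1})\le5C$ for all $x,y\in G$.
\end{theorem-no-number}

\begin{lemma}\label{homogeneous-lemma}
If $C$ is as in Lemma \ref{not-steep-lemma}, then (F) holds with $c=5C+2$.
\end{lemma}
\begin{proof}
By the quoted theorem with $\ell=-m$, every commutator has height at least $-5C$. Since $gab=(gag^{-1}a^{-1})\,agb$, we get
\begin{equation}\label{move}
m(gab)\ge m(agb)-5C.
\end{equation}

The function $m(g_1^{n_1}\cdots g_k^{n_k})$ on $\Z^k$ is bounded below by a constant multiple of $\sum|n_i|$. Therefore
$$m(g_1^{n_1}\cdots g_k^{n_k})+n_1^2+\dots+n_k^2$$
attains a minimum. Let $w$ be the word at a minimum, and let $w_i^\pm$ be obtained from it by changing $n_i$ to $n_i\pm1$. Adding the two inequalities given by minimality, we find $m(w_i^+)+m(w_i^-)+2\ge2m(w)$. So $m(w_i^{\varepsilon_i})\ge m(w)-1$ for some sign $\varepsilon_i$, and (\ref{move}) gives
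$$m(g_i^{\varepsilon_i}w)\ge m(w)-1-5C.$$
Put $z=wu^{-m(w)-1}$. Then $z\notin P$ and $m(g_i^{\varepsilon_i}z)\ge-c$, so $u^cg_i^{\varepsilon_i}u^cz\ge u^cg_i^{\varepsilon_i}z\ge1$.
\end{proof}

Lemmas \ref{steep-lemma}, \ref{not-steep-lemma} and \ref{homogeneous-lemma} together prove Theorem \ref{flat-theorem}.

\section{Reduction to quasi-total cones}\label{magnify-section}

Borrowing a term from \cite{BH}, we call $P$ \emph{quasi-total} if there is $K\ge0$ such that every $y\in G$ satisfies $1\le y$ or $y\le u^K$. The aim of this section is the following alternative.

\begin{theorem}\label{reduction-theorem}
Either $P$ has a compatible preorder, or $P$ is contained in a quasi-total cone with the same order unit $u$.
\end{theorem}

Let $A$ be a flat convex set, with constant $e$. Let $Q$ be the union of $P$ and the set of nonempty products of elements of $A$. By Lemma \ref{convex-lemma}, $Q$ is a submonoid which contains no negative power of $u$. Write $x\preceq y$ if $x^{-1}y\in Q$. This is a preorder extending $\le$, which in general is invariant only on the left. We have $u^i\preceq u^j$ only for $i\le j$. Flatness, applied to $x^{-1}y$, gives
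\begin{equation}\label{almost-total}
x\preceq y\quad\text{or}\quad yu^{-e}\preceq xu^e\qquad\text{for all }x,y\in G.
\end{equation}

\begin{lemma}\label{magnify-lemma}
Suppose that for every $n\ge1$ there is $x_n\in G$ with $ux_n\not\preceq x_nu^n$. Then $P$ has a compatible preorder.
\end{lemma}
\begin{proof}
Declare $g\sqsubseteq h$ if for every integer $i$ there is an integer $j$ such that
$$gx_nu^i\preceq hx_nu^j\qquad\text{for almost all }n.$$
This is a left-invariant preorder. For $p\in P$ we have $x_nu^i\le px_nu^i$, so $1\sqsubseteq p$.

Suppose $g\not\sqsubseteq h$. Then there is $i$ such that, for each $j$, we have $gx_nu^i\not\preceq hx_nu^j$ for almost all $n$. For these $n$, (\ref{almost-total}) gives $hx_nu^{j-e}\preceq gx_nu^{i+e}$. As $j$ is arbitrary, $h\sqsubseteq g$. So the preorder is total.

Finally, (\ref{almost-total}) gives $x_nu^{n-e}\preceq ux_nu^e$ for all $n$. If $u\sqsubseteq1$, there is $j$ with $ux_nu^e\preceq x_nu^j$ for almost all $n$. Then $n-e\le j$ for infinitely many $n$, which is absurd.
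\end{proof}

\begin{lemma}\label{enlarge-lemma}
Suppose there is $B\ge1$ with $ux\preceq xu^B$ for all $x\in G$. Then
$$P'=\{y\in G\mid ayb\in A\text{ whenever }a,b\in G\text{ and }ab\in A\}$$
is a quasi-total cone containing $P$, with order unit $u$.
\end{lemma}
\begin{proof}
By its definition $P'$ is a conjugacy-closed submonoid. It contains $P$ and is root-closed by parts (a) and (c) of Lemma \ref{convex-lemma}. Flatness gives $u^{2e}\in A$, while $1\notin A$, so $u^{-1}\notin P'$. Thus $u$ is an order unit for $P'$.

We claim that $u^B\preceq y$ implies $y\in P'$. First, induction on the hypothesis of the lemma gives
\begin{equation}\label{no-contraction}
u^tx\preceq xu^{Bt}\qquad\text{for all }x\in G,\ t\ge0.
\end{equation}
Also $uy^n\preceq y^nu^B\preceq y^{n+1}$, so $u^n\preceq y^n$ for all $n\ge 0$ by induction.

Let $ab\in A$, and choose $i\ge0$ with $a,b\ge u^{-i}$. Put $j=i+e$, $t=j+1$ and $n=j+Bt$, and write $y^n=u^nq$ with $q\in Q$. Suppose $u^{-i}y^nu^{-i}\notin A$. By flatness, $A$ contains
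$$u^jy^{-n}u^j=u^jq^{-1}u^{-Bt}.$$
So $u^{-j}\preceq q^{-1}u^{-Bt}$, and (\ref{no-contraction}) yields
$$u=u^{t-j}\preceq u^tq^{-1}u^{-Bt}\preceq q^{-1}\preceq1,$$
a contradiction. Hence $u^{-i}y^nu^{-i}\in A$. By Lemma \ref{convex-lemma} we get $ay^nb\in A$, and then $ayb\in A$. This proves the claim.

Now let $y\notin P'$. Then $u^B\not\preceq y$, so (\ref{almost-total}) shows that $q'=u^ey^{-1}u^{B+e}$ lies in $Q$. The claim gives $u^Bq'\in P'$. After a cyclic permutation this reads $y^{-1}u^{2B+2e}\in P'$. So $P'$ is quasi-total.
\end{proof}

The hypotheses of Lemma \ref{magnify-lemma} and Lemma \ref{enlarge-lemma} are complementary, so Theorem \ref{reduction-theorem} follows.

\section{Quasi-total cones have compatible preorders}\label{quasi-total-section}

In this section $P$ is a quasi-total cone with order unit $u$ and constant $K$. Since $xu^{-m(x)-1}\notin P$, we have
$$u^{m(x)}\le x\le u^{m(x)+K+1}.$$
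So $m(x)\le-K-1$ implies $x\le1$, and with $D=2K+2$ we have
\begin{equation}\label{defect}
0\le m(xy)-m(x)-m(y)\le D.
\end{equation}

Let $\X\subset\R^G$ be the closed convex hull, for pointwise convergence, of the functions $x\mapsto m(xb)+t$ with $b\in G$ and $t\in\R$. The group acts on $\X$ on the left by $(g\cdot f)(x)=f(xg)$.

\begin{lemma}\label{function-lemma}
Let $f\in\X$ and $x\in G$.
\begin{enumerate}[label=(\alph*)]
\item $|f(xy)-f(x)-m(y)|\le2D$ for all $y\in G$.
\item $f(xp)\ge f(x)$ for all $p\in P$.
\item Let $y_1,\dots,y_N$ have height at most $M\ge0$, and suppose $y_{i_1}\cdots y_{i_n}\le1$ whenever $i_1<\dots<i_n$, for a fixed $n\ge 1$. Then $\sum_{i=1}^N(f(xy_i)-f(x))\le n(M+2D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three conditions are closed and convex in $f$, so we may assume $f(x)=m(xb)$. Then (a) follows from (\ref{defect}), and (b) from $xpb\ge xb$.

For (c), put $a=bu^{-m(xb)-1}x$. Then $a\notin P$, and $f(xy_i)>f(x)$ holds exactly when $ay_i\in P$. As $P$ is convex, this happens for fewer than $n$ indices $i$. Each of them contributes at most $M+2D$, by (a).
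\end{proof}

The set $\X_0=\{f\in\X\mid f(1)=0\}$ is compact, convex and metrizable. The group acts on it by the affine homeomorphisms $g\ast f=g\cdot f-f(g)$. For $\psi,\varphi\in\X_0$, write $\psi\rightsquigarrow\varphi$ if there is $M$ with the following property: for every finite $F\subset G$ and every neighborhood $U$ of $\varphi$, some $g$ with $|m(g)|\le M$ satisfies $gh\ast\psi\in U$ for all $h\in F$. This relation is Borel. It is transitive, by (\ref{defect}) and the continuity of the action.

\begin{lemma}\label{walk-lemma}
There is $\varphi\in\X_0$ with $\varphi\rightsquigarrow\varphi$.
\end{lemma}
\begin{proof}
Let $s_1,s_2,\dots$ be independent and uniformly distributed on a finite symmetric generating set, and let $w_n=s_1\cdots s_n$. The continuous affine map $f\mapsto\mathbf E[s_1\ast f]$ of $\X_0$ has a fixed point $f_0$. Thus $\mathbf E f_0(xs_1)=f_0(x)+\kappa$ for all $x$, with $\kappa$ constant, and $\mathbf Ef_0(w_n)=n\kappa$. The function $f_0(g)+f_0(g^{-1})$ is bounded, by (\ref{defect}) and Lemma \ref{function-lemma}(a), and $w_n$ and $w_n^{-1}$ have the same law. Hence $\kappa=0$.

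So $f_0(w_n)$ is a martingale with bounded increments. Almost surely it either converges or oscillates between $-\infty$ and $+\infty$ \cite[Theorem 4.3.1]{Du}. In both cases it has a bounded subsequence, and so does $m(w_n)$.

Next, each coordinate of $w_n\ast f_0$ is a bounded martingale. So $w_n\ast f_0$ converges almost surely to a random point $\Phi\in\X_0$. Let $\nu$ be the law of $\Phi$. The conditional law of $\Phi$ given $\mathcal F_n=\sigma(s_1,\dots,s_n)$ is the image of $\nu$ under $w_n$. The case $n=1$ shows that $\nu$ is the average of its images under the generators, so $G$ preserves the $\nu$-null sets. Moreover, for every $x\in G$,
$$\int\big|(w_n\ast\psi)(x)-(w_n\ast f_0)(x)\big|^2d\nu(\psi)=\mathbf E[\Phi(x)^2\mid\mathcal F_n]-\mathbf E[\Phi(x)\mid\mathcal F_n]^2,$$
and the right side tends to $0$ almost surely by martingale convergence.

Fix a typical trajectory. The maps $\psi\mapsto w_n\ast\psi$ converge in $\nu$-measure to the constant $\Phi$. Pass to a subsequence along which $m(w_n)$ is bounded, and then to one along which the convergence holds $\nu$-almost everywhere. For $\nu$-almost every $\psi$ it then holds on the whole orbit of $\psi$, so $\psi\rightsquigarrow\Phi$.

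By Fubini's theorem, the relation $\rightsquigarrow$ has full measure for $\nu\times\nu$, and so does its transpose. Hence there are $\varphi,\psi$ with $\varphi\rightsquigarrow\psi\rightsquigarrow\varphi$.
\end{proof}

Fix such a $\varphi$. Call an ultrafilter $\alpha$ on $G$ \emph{bounded} if $m$ is bounded on some member of $\alpha$. For such $\alpha$ and $f\in\X$, the limit
$$\alpha\cdot f=\lim_{g\to\alpha}g\cdot f$$
exists in $\X$. The operator $f\mapsto\alpha\cdot f$ preserves pointwise inequalities and commutes with the addition of constants. We identify elements of $G$ with principal ultrafilters, and use the standard associative product \cite{HS}, defined by
$$E\in\alpha\beta\iff\{g\mid g^{-1}E\in\beta\}\in\alpha.$$
Products of bounded ultrafilters are bounded, and $(\alpha\beta)\cdot f=\alpha\cdot(\beta\cdot f)$.

Let $Y$ be the set of bounded $\alpha$ such that $(\alpha g)\cdot\varphi-\varphi$ is a constant function for every $g\in G$. It is nonempty by Lemma \ref{walk-lemma}. Define $d:Y\to\R$ by
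$$\alpha\cdot\varphi=\varphi+d(\alpha).$$
If $\alpha,\beta\in Y$ and $g\in G$, then $\alpha g$ and $\alpha\beta$ lie in $Y$, and $d(\alpha\beta)=d(\alpha)+d(\beta)$. Put
$$e_g(\alpha)=d(\alpha g)-d(\alpha).$$
Since $d(\alpha g)=\lim_{h\to\alpha}\varphi(hg)$, Lemma \ref{function-lemma} gives
\begin{equation}\label{drift}
|d(\alpha)-\lim_{h\to\alpha}m(h)|\le2D,\qquad|e_g(\alpha)-m(g)|\le2D,\qquad e_p\ge0\ \text{ for }p\in P.
\end{equation}

\begin{lemma}\label{negative-lemma}
If $\alpha\in Y$ and $d(\alpha)<0$, then $\alpha\cdot f\le f$ for every $f\in\X$.
\end{lemma}
\begin{proof}
Since $d(\alpha^n)=nd(\alpha)$ tends to $-\infty$, (\ref{drift}) shows that $E=\{g\mid g\le1\}$ belongs to $\alpha^n$ for some $n$. Suppose $(\alpha\cdot f)(x)>f(x)+\eta$ for some $x\in G$ and $\eta>0$. Then, for some $M\ge0$, the ultrafilter $\alpha$ contains
$$W=\{y\mid f(xy)>f(x)+\eta,\ m(y)\le M\}.$$

Put $E_n=E$, and $E_j=\{h\mid h^{-1}E\in\alpha^{n-j}\}$ for $0\le j<n$. Then $1\in E_0$, and for $h\in E_j$ with $j<n$ the set $\{y\mid hy\in E_{j+1}\}$ belongs to $\alpha$. We can therefore choose $y_1,y_2,\dots$ in $W$ so that every product $y_{i_1}\cdots y_{i_j}$ with $i_1<\dots<i_j$ and $j\le n$ lies in $E_j$. Indeed, each new term only has to lie in finitely many members of $\alpha$.

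Lemma \ref{function-lemma}(c) now gives $N\eta\le n(M+2D)$ for every $N$, a contradiction.
\end{proof}

\begin{lemma}\label{oscillation-lemma}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every $e_g$ is constant on $Y$.
\item There is $\zeta>0$ such that $d(Y)=\zeta\Z$, and $|e_g(\beta)-e_g(\gamma)|\le\zeta$ for all $g\in G$ and $\beta,\gamma\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $d(Y)$ is closed under addition. By (\ref{drift}), applied to powers of $u$, it contains numbers of both signs. So it is either dense in $\R$, or equal to $\zeta\Z$ for some $\zeta>0$.

Let $\beta,\gamma,\gamma'\in Y$, put $\alpha=\gamma'\gamma$, and suppose $d(\alpha)<0$. Lemma \ref{negative-lemma} with $f=g\cdot\varphi$ gives
$$\varphi+d(\alpha g)\le g\cdot\varphi.$$
Applying $\beta$, we get $d(\alpha g)\le e_g(\beta)$. On the other hand, $d(\alpha g)=d(\gamma')+d(\gamma g)=d(\alpha)+e_g(\gamma)$. Hence
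$$e_g(\gamma)-e_g(\beta)\le-d(\alpha).$$
If $d(Y)$ is dense, we can choose $\gamma'$ so that $-d(\alpha)$ is an arbitrarily small positive number, which gives (a). If $d(Y)=\zeta\Z$, we can choose $\gamma'$ so that $-d(\alpha)=\zeta$, which gives (b).
\end{proof}

\begin{theorem}\label{quasi-total-theorem}
A quasi-total cone has a compatible preorder.
\end{theorem}
\begin{proof}
Declare $g\sqsubseteq h$ if $d(\alpha g)\le d(\alpha h)$ for all $\alpha\in Y$. This is a preorder, and it is left-invariant because $Yg\subset Y$ for all $g$. By Lemma \ref{oscillation-lemma}, no function $e_g$ takes both a positive and a negative value. Since $d(\alpha h)-d(\alpha g)=e_{g^{-1}h}(\alpha g)$, the preorder is total. By (\ref{drift}) we have $1\sqsubseteq p$ for $p\in P$. Also $u^k\not\sqsubseteq1$ for $k>2D$, so $u\not\sqsubseteq1$.
\end{proof}

A preorder compatible with a larger cone with the same order unit is compatible with the original cone. So Theorem \ref{reduction-theorem} and Theorem \ref{quasi-total-theorem} imply Theorem \ref{preorder-theorem}, and the proof of Theorem \ref{main} is complete.

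\section{Property (D) and non-left-orderable surgeries}\label{surgery-section}

We now deduce Theorems \ref{main-knot}, \ref{main-surgery} and \ref{main-criterion}. In each of them the set $S$ normally generates the group, which excludes alternative (a) of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main-knot}]
Let $S=\{\mu,(\mu^p\lambda^q)^{-1}\}$. Taking inverses, we see that $\mu\in T(\mu^p\lambda^q,\mu^{-1})$ is equivalent to $\mu^{-1}\in T(S)$.

If $\mu^{-1}\in T(S)$, then any action as in the statement has $\rho(\mu)=\id$. It is trivial because $\mu$ normally generates the knot group. Conversely, if all such actions are trivial, then $T(S)$ is the whole knot group by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-surgery}]
By \cite[Theorem 1.1]{BRW}, if the fundamental group of a compact, connected, orientable, irreducible $3$-manifold has a nontrivial homomorphism to a left orderable group, then it is left orderable. So if $\pi_1(M)$ is not left orderable, all of its actions are trivial. Then (a) is clear, and Theorem \ref{main} gives $T(\mu)=\pi_1(M)$, hence (b).

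The converse is the argument of \cite{Nie1}. Assume (a) and (b), and let $\rho$ have no global fixed point. By (a), $\rho(\mu)$ has no fixed point, so after reflecting the line we may assume $\rho(\mu)\ge\id$. Then (b) gives $\rho(\mu)=\id$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-criterion}]
Suppose $t^{-1}\notin T(S_g)$. Theorem \ref{main} gives a nontrivial action $\rho$ of $G\ast\langle t\rangle$ with $\rho(s)\ge\id$ for all $s\in S_g$. If $\rho(g)=\id$, then $\rho(t)\ge\id$ and $\rho(t)^{-2}\ge\id$, so $\rho(t)=\id$. Then $\rho(x)^{\pm1}\ge\id$ for all $x\in X$, and $\rho$ is trivial. Hence $\rho(g)\ne\id$.

Conversely, suppose $g$ is nontrivial in some action of $G$. After a reflection, $g$ moves some point upward. Identify the line with $(0,1)$ so that $g(\frac18)=\frac78$, and extend the action to $\R$ periodically, fixing the integers. Let $t$ act by $s\mapsto s+\frac12$. Then $t\ge\id$, and $t^2x^{\pm1}\ge\id$ for $x\in X$.

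For an integer $n$, the element $tgt^{-1}g$ sends every $s\ge n+\frac18$ to a point $\ge n+\frac{11}8$. So its square sends $s\in[n+\frac18,n+\frac98]$ to a point $\ge n+\frac{19}8>s+1$. Thus all elements of $S_g$ are $\ge\id$, while $t^{-1}$ is not. Therefore $t^{-1}\notin T(S_g)$.

For the last assertion, note that countably many actions can be placed on disjoint intervals. So $G$ has a faithful action if and only if each $g\ne1$ is nontrivial in some action.
\end{proof}

\section{Quasimorphisms whose positive sets are semigroups}\label{quasimorphism-section}

It remains to prove Theorem \ref{main-quasimorphism}. An increasing homeomorphism commuting with $s\mapsto s+1$ has positive translation number exactly when it moves every point strictly upward. This gives one implication.

Conversely, suppose that $\{\tau>0\}$ is closed under multiplication. Rescale $\tau$ so that $\tau(u)=1$ for some $u$, and set
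$$P=\{y\in G\mid\tau(xy)>0\text{ whenever }\tau(x)>0\}.$$
As $\tau$ is a class function, $P$ is a conjugacy-closed submonoid. It is root-closed, because $(xy)^n$ is a product of $n$ conjugates of $x$ followed by $y^n$. It contains $\{\tau>0\}$. It contains no $y$ with $\tau(y)<0$, since for such $y$ the values $\tau(uy^n)$ tend to $-\infty$. It follows that $P$ is a quasi-total cone with order unit $u$, and that $m-\tau$ is bounded. We apply Lemma \ref{oscillation-lemma}.

In case (a), the identity $e_{gh}(\alpha)=e_g(\alpha)+e_h(\alpha g)$ shows that $g\mapsto e_g$ is a homomorphism. By (\ref{drift}) it is at bounded distance from $\tau$, so it equals $\tau$. Then $\tau$ is the translation number of an action by translations.

In case (b), define a left-invariant preorder on $G\times\Z$ by
$$(g,i)\sqsubseteq(h,j)\iff d(\alpha g)+i\zeta\le d(\alpha h)+j\zeta\ \text{ for all }\alpha\in Y.$$
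The difference of the two sides takes values in $\zeta\Z$ and varies by at most $\zeta$, so the preorder is total. Take $\rho$ and $o$ from Lemma \ref{realization}. By (\ref{drift}),
$$(1,i)\sqsubseteq(g,0)\sqsubseteq(1,j)\qquad\text{whenever}\quad i\zeta\le m(g)-2D\ \text{ and }\ j\zeta\ge m(g)+2D.$$
Hence the orbit of $o$ under the central element $(1,1)$ is unbounded in both directions, and after a conjugation this element acts as $s\mapsto s+1$. The same inequalities show that $\rho(g,0)o-m(g)/\zeta$ is bounded. So the translation number of this action of $G$ is $\tau/\zeta$, and Theorem \ref{main-quasimorphism} follows.

\begin{thebibliography}{99}
\bibitem{BH} G. Ben Simon and T. Hartnick, \emph{Quasi-total orders and translation numbers}, arXiv:1106.6307.
\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013), 1213--1245.
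\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.
\bibitem{CLS} A. Clay, J. Lu and T. Staruch, \emph{A combinatorial approach to obstructing left-orderability of Dehn fillings}, arXiv:2607.15603.
\bibitem{CM} A. Colacito and V. Marra, \emph{Orders on groups, and spectral spaces of lattice-groups}, arXiv:1901.07638.
\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, \emph{Symmetric random walks on $\mathrm{Homeo}^+(\R)$}, Ann. Probab. 41 (2013), 2066--2089.
\bibitem{Du} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.
\bibitem{Fu} L. Fuchs, \emph{Partially Ordered Algebraic Systems}, Pergamon Press, 1963.
\bibitem{Fur} H. Furstenberg, \emph{Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure Math. 26 (1973), 193--229.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, de Gruyter, 1998.
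\bibitem{Nie1} Z. Nie, \emph{On $1$-bridge braids, satellite knots, the manifold $v2503$ and non-left-orderable surgeries and fillings}, arXiv:2003.14296.
\bibitem{Nie2} Z. Nie, \emph{An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.
\bibitem{Pol} D. H. J. Polymath, \emph{Homogeneous length functions on groups}, Algebra Number Theory 12 (2018), 1773--1786.
\bibitem{Tran} A. T. Tran, \emph{Non left-orderable surgeries on L-space twisted torus knots}, arXiv:1903.07077.
\end{thebibliography}

\end{document}
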